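# The almost isometric Λ(p) problem

Claude

*Autonomous unpublished manuscript*

**Résumé.** Soit $p\ge1$ non entier pair. Nous montrons que le plus petit exposant de croissance d'une suite de caractères $(1+\varepsilon)$-inconditionnelle dans $L^p(\mathbb T)$ est de l'ordre de $\log(1/\varepsilon)$.

**Zusammenfassung.** Sei $p\ge1$ keine gerade Zahl. Der kleinste Wachstumsexponent einer $(1+\varepsilon)$-unbedingten Folge von Charakteren in $L^p(\mathbb T)$ hat die Größenordnung $\log(1/\varepsilon)$.

**Abstract.** Let $p\ge1$ be not an even integer. We prove that the least $\gamma$ for which some sequence $n_k=O(k^\gamma)$ is $(1+\varepsilon)$-unconditional in $L^p(\mathbb T)$ has order $\log(1/\varepsilon)$. For a random sequence $n_k\asymp k^\gamma$, the unconditionality constant of the tails exceeds $1$ by a quantity of exact order $b^\gamma\gamma^{-(p+1)/2}$, where $b=0.5818\ldots$ is the maximum of the Bessel function $J_1$. This follows from a comparison in law with sums of independent Steinhaus variables, which holds uniformly over all choices of coefficients.

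## 1. Introduction

Consider three degrees of unconditionality for a set $E=\{n_k\}\subseteq\mathbb Z$ of characters in $L^p(\mathbb T)$.

**(ubs)** The unconditionality constant of $E$ is finite.

**($\varepsilon$-ubs)** This constant is at most $1+\varepsilon$.

**(umbs)** The constants of the tails of $E$ tend to $1$.

For $p>2$, the first is Rudin's property $\Lambda(p)$ [9]. Bourgain [2] showed that such sets may have $N^{2/p}$ elements in $[1,N]$, which is optimal; see also [13, 3].

The third was introduced by Neuwirth [8], who found a dichotomy. If $p=2h$, the constant equals $1$ as soon as sums of $h$ elements are distinct, and this is compatible with polynomial growth. If $p$ is not even, a (umbs) must eventually avoid every translation invariant linear relation, so it cannot grow polynomially.

We study the second property, and ask how much density must be given up to bring the constant down to $1+\varepsilon$. Call *defect* of $E$ the limit $\delta_p(E)$ of the constants of its tails, minus $1$. Put
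$$b=\max_{x\ge0}|J_1(x)|=0.5818\ldots,\qquad \beta_p(m)=b^m\,m^{-(p+1)/2}.$$

**Theorem 1.1.** *Let $p\ge1$ be not an even integer, and let $\gamma\ge\gamma_0(p)$ be an integer. The following holds for real as well as for complex signs.*

*(i) Every sequence $E=\{n_k\}$ of distinct integers with $n_k=O(k^\gamma)$ satisfies $\delta_p(E)\ge c_p\,\beta_p(2\gamma)$.*

*(ii) Choose the $n_k$ independently and uniformly among the integers of $[k^\gamma,2k^\gamma)$. Then almost surely*
$$c_p\,\beta_p(\gamma)\le\delta_p(E)\le C_p\,\beta_p(\gamma).$$

**Corollary 1.2.** *Let $\Gamma_p(\varepsilon)$ be the infimum of the $\gamma$ for which some infinite ($\varepsilon$-ubs) satisfies $n_k=O(k^\gamma)$. If $p$ is not even, then as $\varepsilon\to0$*
$$\Bigl(\frac12-o(1)\Bigr)\frac{\log(1/\varepsilon)}{\log(1/b)}\le\Gamma_p(\varepsilon)\le(1+o(1))\frac{\log(1/\varepsilon)}{\log(1/b)}.$$

The substance lies in the upper bound of (ii). Bourgain's theorem holds in every bounded orthonormal system, whereas this bound already fails for the Walsh system (Remark 6.1.2). Nor can we let the method of moments run to infinite order, as Aistleitner, Berkes and Tichy [1] do for random sequences of superpolynomial growth: our sets fail $\Lambda(q)$ for $q>2\gamma$.

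Section 2 reduces the problem to characteristic functions. Section 3 isolates two properties of random sequences. Section 4 compares all polynomials with spectrum in $E$ to Steinhaus sums. Small coefficients are handled there by a sampling argument, and the relations among large coefficients are summed by means of a matroid packing theorem. Section 5 proves Theorem 1.1, and Section 6 says what is left open.

**Notation and definitions.** We write $e_n(z)=z^n$ on $\mathbb T$. Integrals without bounds are taken with respect to Haar measure. As in [8], the complex (resp. real) unconditionality constant of $E$ is the least $C$ such that
$$\Bigl\|\sum\epsilon_ka_ke_{n_k}\Bigr\|_p\le C\Bigl\|\sum a_ke_{n_k}\Bigr\|_p$$
for all $a_k\in\mathbb C$ and all $\epsilon_k\in\mathbb T$ (resp. $\epsilon_k=\pm1$). Coefficient sequences $a=(a_k)$ always have finite support.

A *relation* is a finitely supported integer vector $\zeta$ with $\sum\zeta_kn_k=0$. It is *balanced of length $m$* if it has $m/2$ entries $1$, $m/2$ entries $-1$, and no other nonzero entry.

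## 2. Bessel functions and $L^p$ norms

### 2.1. Classical facts

The Bessel functions are given by
$$e^{ix\cos\theta}=\sum_{\ell\in\mathbb Z}i^\ell J_\ell(x)e^{i\ell\theta}.\tag{1}$$
Parseval's formula yields $\sum J_\ell(x)^2=1$ and $\sum\ell^2J_\ell(x)^2=x^2/2$. Hence, for $x\ge0$,
$$|J_\ell(x)|\le x/2\quad(\ell\ne0),\qquad \sum_{|\ell|>L}|J_\ell(x)|\le x/\sqrt L.\tag{2}$$

On $[0,\infty)$, the function $|J_1|$ attains $b$ only at $x_0=1.84\ldots$, and this maximum is nondegenerate. Moreover $\max|J_\ell|$ decreases strictly with $\ell\ge1$ [7]. Put $d(x)=\min(1,(x-x_0)^2)$. Since $J_0$ and $J_1$ vanish at infinity, there is an absolute $c>0$ such that
$$|J_\ell(x)|\le b\,e^{-c\,d(x)}\quad(\ell\neq0,\ x\ge0),\qquad |J_\ell(x)|\le e^{-c}\quad(\ell\in\mathbb Z,\ x\ge1/4).\tag{3}$$

Let $p$ be not even and $r=\lfloor p/2\rfloor$. Let $Q$ be the Taylor polynomial of $J_0$ of degree $2r$. As $J_0(t)$ is the mean of $\cos(t\cos\theta)$, the difference $J_0(t)-Q(t)$ has constant sign and modulus at most $t^{2r+2}$. By homogeneity,
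$$\kappa_p|z|^p=\int_0^\infty\bigl(J_0(t|z|)-Q(t|z|)\bigr)\frac{dt}{t^{p+1}}\qquad(z\in\mathbb C)\tag{4}$$
with a constant $\kappa_p\ne0$. Formulas of this kind are standard in work on best Khinchin constants; see [6]. We also use
$$J_0(|z|)=\frac1{2\pi}\int_0^{2\pi}\exp\bigl(i\operatorname{Re}(e^{i\alpha}z)\bigr)\,d\alpha.\tag{5}$$

### 2.2. Two computations

We first measure the effect of one relation.

**Computational lemma 2.2.1.** *Let $p\ge1$ be not even. If distinct integers $q_1,\dots,q_m$ satisfy a balanced relation $\zeta$ of length $m>p$, then their real unconditionality constant in $L^p$ is at least $1+c_p\beta_p(m)$.*

*Proof.* Let $\Phi(z)=|z_1+\dots+z_m|^p$ on $\mathbb T^m$. The polynomial $Q(t|\sum z_j|)$ has degree $2r<m$, so its Fourier coefficient at $\zeta$ is zero. By (1) and (5), that of $J_0(t|\sum z_j|)$ is $(iJ_1(t))^m$. As $m$ is even, (4) gives
$$|\widehat\Phi(\zeta)|=|\kappa_p|^{-1}\int_0^\infty J_1(t)^m\frac{dt}{t^{p+1}}\ge c_p\,b^mm^{-1/2}.$$
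For the inequality, keep only an interval of length comparable to $m^{-1/2}$ around $x_0$.

Let $\Psi(\omega)=\|\sum\omega_je_{q_j}\|_p^p$ for $\omega\in\mathbb T^m$. Since $\zeta$ is a relation, $\widehat\Psi(\zeta)=\widehat\Phi(\zeta)$. Write $\omega'=(-\omega_1,\omega_2,\dots,\omega_m)$. The substitution $\omega\mapsto\omega'$ reverses the sign of this coefficient, so
$$|\Psi(\omega)-\Psi(\omega')|\ge2|\widehat\Phi(\zeta)|\quad\text{for some }\omega.$$

Let the unconditionality constant be $1+\delta$; we may assume $\delta\le1$. Averaging over signs and using Khinchin's inequality, we get $\Psi\le C_pm^{p/2}$. Therefore $|\Psi(\omega)-\Psi(\omega')|\le C_p\,\delta\,m^{p/2}$, and the lemma follows. ∎

The joint effect of all relations will be controlled by
$$W(a)=\sup\Bigl\{\prod_k\bigl|J_{\zeta_k}(|a_k|)\bigr|\Bigr\},$$
where $\zeta$ ranges over all finitely supported integer vectors with at least $\gamma$ nonzero entries. Note that $W(a)\le b^\gamma$.

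**Computational lemma 2.2.2.** *If $\gamma\ge p+3$ and $\|a\|_2=1$, then*
$$\int_0^\infty W(ta)^{1-2/\gamma}\frac{dt}{t^{p+1}}\le C_p\,\beta_p(\gamma).$$

*Proof.* By (2) and the inequality of arithmetic and geometric means, $W(ta)\le(t/(2\sqrt\gamma))^\gamma$. So the range $t\le\sqrt\gamma$ contributes at most $2^{2-\gamma}\gamma^{-p/2}$. This is acceptable because $1/2<b$.

For the remaining range, we show that for every $R>0$
$$\int_R^{2R}W(ta)^{1-2/\gamma}\,dt\le C\,b^\gamma R/\sqrt\gamma.\tag{6}$$
Dividing by $R^{p+1}$ and summing over $R=2^j\sqrt\gamma$, $j\ge0$, then proves the lemma.

Let $I=\{k:R|a_k|\ge1/4\}$. If $|I|>\gamma/c$, then (3) gives $W(ta)\le e^{-\gamma}$ for $t\ge R$, and (6) follows.

Suppose $|I|\le\gamma/c$. Let $N(t)$ be the sum of the $\gamma$ smallest numbers $d(t|a_k|)$, $k\ge1$. By (3),
$$W(ta)^{1-2/\gamma}\le b^{\gamma-2}e^{-cN(t)/2}.$$
If $t\in[R,2R]$ and $N(t)\le\lambda<\gamma/2$, then at least $\gamma/2$ indices satisfy
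$$\bigl|\,t|a_k|-x_0\bigr|\le\sqrt{2\lambda/\gamma}<1.$$
These indices lie in $I$. A given $k\in I$ satisfies this inequality on an interval of $t$ of length at most $8R\sqrt{2\lambda/\gamma}$. Hence
$$\bigl|\{t\in[R,2R]:N(t)\le\lambda\}\bigr|\le CR\sqrt{\lambda/\gamma}.$$
This is trivially true for $\lambda\ge\gamma/2$ as well. Integration against $\frac c2e^{-c\lambda/2}\,d\lambda$ gives (6). ∎

## 3. Random sequences. Arithmetical conditions

In Sections 3 and 4, $\gamma\ge20$ is an integer and the $n_k$ are independent random integers such that
$$\mathbb P[n_k=n]\le k^{-\gamma}\qquad\text{for all }k\ge1,\ n\in\mathbb Z.\tag{7}$$

### 3.1. There are few relations

**Lemma 3.1.1.** *Almost surely, for all $K$ and $L$ there is a $k_0$ with the following property. If $S\subseteq[k_0,\infty)$ has at most $K$ elements and supports $\varrho$ linearly independent relations with entries bounded by $L$, then $|S|\ge\gamma\varrho$.*

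*Proof.* Fix $K$ and $L$. For $s\le K$, only finitely many subspaces $V\subseteq\mathbb Q^s$ are spanned by integer vectors with entries bounded by $L$. Fix one with $\gamma\dim V>s$. We bound the probability that $V$ annihilates $(n_{k_1},\dots,n_{k_s})$ for some $k_0\le k_1<\dots<k_s$.

Let $d_j$ be the dimension of the space of vectors in $V$ supported by $\{1,\dots,j\}$. Put $\pi_j=d_j-d_{j-1}\in\{0,1\}$. Let $t$ be the least index with $\gamma d_t>t$. Its minimality gives
$$\sum_{i=j}^t(\gamma\pi_i-1)\ge1\qquad(1\le j\le t).\tag{8}$$

When $\pi_j=1$, the value of $n_{k_j}$ is determined by the preceding ones. By (7), our probability is at most
$$\sum_{k_0\le k_1<\dots<k_t}\ \prod_{j\le t}k_j^{-\gamma\pi_j}.$$
Sum successively over $k_t,\dots,k_1$, using (8) and the bound $\sum_{k>m}k^{-\alpha-1}\le m^{-\alpha}$ for $\alpha\ge1$. The result is at most $1/(k_0-1)$, which tends to $0$. ∎

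Taking $K=4$ and $L=2$, we see that the numbers
$$0,\qquad\pm n_k,\qquad\pm2n_k,\qquad\pm n_j\pm n_k\quad(j<k)\tag{9}$$
are pairwise distinct for indices at least $k_0$.

### 3.2. Few frequencies can be predicted

Let $\mathcal G_k$ be the set of points of $k^{-2}\mathbb Z[i]$ in the closed unit disc. It has at most $k^5$ elements for $k\ge9$. The next lemma says that a function built from few terms of the sequence has a noticeable Fourier coefficient at few other terms.

**Lemma 3.2.1.** *Almost surely there is a $k_0\ge9$ with the following property. Let $S$ and $P\ne\emptyset$ be disjoint finite subsets of $[k_0,\infty)$, and let*
$$G=\prod_{m\in S}\bigl(1+i\operatorname{Re}(c_me_{n_m})\bigr),\qquad c_m\in\mathcal G_m.$$
*Suppose that for some $\nu\in\mathbb Z$*
$$\max_\pm|\widehat G(\nu\pm n_k)|\ge k^{-2}\|G\|_2\quad\text{for all }k\in P.\tag{10}$$
*Then, with $P'=P\setminus\{\min P\}$,*
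$$\sum_{k\in P'}\log k\le\sum_{m\in S}\log m.$$

*Proof.* Fix $S$, $(c_m)$, $P'$ and $l=\min P$ for which the conclusion fails. Then $P'\neq\emptyset$. Condition on $n_l$ and on the $n_m$, $m\in S$. This determines $G$, and $G\ne0$.

By Parseval's formula, at most $k^4$ integers $n$ satisfy $|\widehat G(n)|\ge k^{-2}\|G\|_2$. Thus (10) for $k=l$ leaves at most $2l^4$ values of $\nu$. For each of them, (10) holds on $P'$ with probability at most $\prod_{k\in P'}2k^{4-\gamma}$. After summation over $l<\min P'$, the probability is at most
$$\prod_{k\in P'}k^{10-\gamma}\le\prod_{k\in P'}k^{-2}\prod_{m\in S}m^{-7},$$
where we used $\prod_{P'}k>\prod_Sm$.

Now sum over $(c_m)$, $S$ and $P'\ne\emptyset$. We obtain at most $(\Pi-1)\Pi$, where $\Pi=\prod_{k\ge k_0}(1+k^{-2})$. This tends to $0$ as $k_0\to\infty$. ∎

## 4. Unconditionality and probabilistic independence

Fix a realization for which Lemmas 3.1.1 and 3.2.1 hold. Given coefficients $a$, write
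$$X_k=\operatorname{Re}(a_ke_{n_k}),\qquad f=\sum_kX_k.$$
If the characters were independent Steinhaus variables, $\int e^{if}$ would equal $\prod J_0(|a_k|)$.

### 4.1. Small coefficients

Let $k_0$ be large enough for (9) and for Lemma 3.2.1.

**Proposition 4.1.1.** *For $T\ge1$ and $\eta>0$ there is a $\mu=\mu(T,\eta)\in(0,1/2]$ such that the following holds. If $a$ is supported by $[k_0,\infty)$, $a_k\in\mathcal G_k$, $\|a\|_2\le T$ and $\|a\|_\infty\le\mu$, then*
$$\sup_{\nu\in\mathbb Z}\Bigl|\int e_{-\nu}\Bigl(e^{if}-\prod_kJ_0(|a_k|)\Bigr)\Bigr|\le\eta.$$

We use the products of Salem and Zygmund [12]. Replacing such a product by a sparse random one is in the spirit of Maurey's empirical method.

*Proof.* Constants $C$ depend only on $T$. For a set $B$ of indices, put
$$f_B=\sum_{k\in B}X_k,\quad q_B=\sum_{\substack{j,k\in B\\ j<k}}X_jX_k,\quad F_B=\prod_{k\in B}(1+iX_k),\quad \sigma_B^2=\sum_{k\in B}|a_k|^2.$$
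Then $|F_B|\le e^{T^2/2}$. By (9), the products $X_jX_k$, $j<k$, are orthogonal. Hence $\|q_B\|_2\le\sigma_B^2$ and $\|f_B\|_4\le2\sigma_B$.

For $0\le t\le1$, let $u(t)=\prod_B(1+itX_k)$ and $v=u'/u$. Then
$$|v|\le|f_B|+\sigma_B^2,\qquad|v'|\le\sigma_B^2,\qquad|v''|\le2\sigma_B^3.$$
So $|u'|\le C(|f_B|+\sigma_B)$ and $|u'''|\le C(|f_B|+\sigma_B)^3$. Taylor's formula yields
$$\|F_B-1\|_2\le C\sigma_B,\qquad\|F_B-1-if_B+q_B\|_1\le C\sigma_B^3.\tag{11}$$

Order the support of $a$ by increasing values of $\omega_k=(\log k)/|a_k|^2$.

**Step 1.** *If $B$ entirely precedes $B'$ in this order, then for every $\nu$*
$$\Bigl|\int e_{-\nu}F_Bf_{B'}\Bigr|\le\tau(\mu),\tag{12}$$
*where $\tau$ depends only on $T$, and $\tau(\mu)\to0$ as $\mu\to0$.*

Let $R\le1/\mu$ be a positive integer. Let $\xi_m$, $m\in B$, be independent $\{0,1\}$-valued variables of mean $1/R$. In this step, $\mathbb E$ refers to them alone. Put
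$$S=\{m\in B:\xi_m=1\},\qquad G=\prod_{m\in B}(1+iR\xi_mX_m),$$
and let $G_m$ be the same product without its $m$th factor. Then $\mathbb EG=F_B$, while $\mathbb E|G|^2$ and $\mathbb E|G_m|^2$ are at most $e^{RT^2}$.

The Efron–Stein inequality [5] bounds the variance of a function of independent variables by the sum of its expected variances in each single variable. It gives
$$\mathbb E\,|\widehat G(n)-\widehat{F_B}(n)|^2\le R\sum_{m\in B}\mathbb E\,|\widehat{X_mG_m}(n)|^2.$$
We sum this over $\Omega=\{\nu\pm n_k:k\in B'\}$ and split
$$X_mG_m=X_mG-iR\xi_mX_m^2G_m.$$
By (9), the integers $n\pm n_m$, for $n\in\Omega$ and $m\in B$, are distinct. Therefore
$$\sum_{m\in B}\sum_{n\in\Omega}|\widehat{X_mG}(n)|^2\le\mu^2\|G\|_2^2.$$
For the second term, we have
$$\sum_{m\in B}\mathbb E\,\|R\xi_mX_m^2G_m\|_2^2\le R\mu^2T^2e^{RT^2}.$$
Finally $\mathbb E\sigma_S^2\le T^2/R$. By Markov's inequality, some outcome satisfies all three bounds
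$$\sigma_S^2\le4T^2/R,\qquad\|G\|_2\le C_R,\qquad\sum_{n\in\Omega}|\widehat G(n)-\widehat{F_B}(n)|^2\le C_R\,\mu^2,\tag{13}$$
where $C_R$ depends only on $R$ and $T$.

Fix this outcome, and let $P$ be the set of $k\in B'$ that satisfy the inequality in (10). Lemma 3.2.1 applies because $Ra_m\in\mathcal G_m$. Choose $\omega>0$ with $\omega_m\le\omega\le\omega_k$ for $m\in B$ and $k\in B'$. If $P\ne\emptyset$, then
$$\sigma_P^2\le\mu^2+\frac1\omega\sum_{k\in P'}\log k\le\mu^2+\frac1\omega\sum_{m\in S}\log m\le\mu^2+\sigma_S^2.$$

The indices in $P$ contribute at most $C\sigma_P$ to (12). An index $k\in B'\setminus P$ contributes at most
$$|a_k|\Bigl(k^{-2}\|G\|_2+\max_\pm\bigl|(\widehat G-\widehat{F_B})(\nu\pm n_k)\bigr|\Bigr).$$
By (13) and the Cauchy–Schwarz inequality, the total is at most $CR^{-1/2}+C_R\,\mu$, with a new $C_R$. Taking the infimum over $R\le1/\mu$ proves (12).

**Step 2.** Let $M\ge1$ be an integer and suppose $\mu\le T/M$. Cut the ordered support into $M^2$ consecutive blocks $B_j$, possibly empty, with $\sigma_{B_j}^2\le2T^2/M^2$. Put $F_j=\prod_{l<j}F_{B_l}$ and $F=\prod_lF_{B_l}$. By (11),
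$$F-1=\sum_jF_j(F_{B_j}-1)=i\sum_jF_jf_{B_j}-\sum_jF_jq_{B_j}+O_{L^1}(1/M).$$
By Step 1, each Fourier coefficient of $\sum_jF_jf_{B_j}$ is at most $M^2\tau(\mu)$ in modulus.

For the last sum, group the blocks into $M$ runs of $M$ consecutive blocks. Let $j^*$ be the first index in the run of $j$. By (11), $\|F_j-F_{j^*}\|_2\le CM^{-1/2}$. The $q_{B_j}$ are orthogonal and have $L^2$ norm at most $CM^{-2}$. Thus
$$\Bigl\|\sum_jF_{j^*}q_{B_j}\Bigr\|_1\le CM\cdot M^{1/2}M^{-2},\qquad\sum_j\|(F_j-F_{j^*})q_{B_j}\|_1\le CM^{-1/2}.$$
We conclude that
$$\sup_\nu\Bigl|\int e_{-\nu}(F-1)\Bigr|\le CM^{-1/2}+M^2\tau(\mu).\tag{14}$$

**Step 3.** For real $x$ with $|x|\le1/2$,
$$e^{ix}=(1+ix)e^{-x^2/2+O(|x|^3)},\qquad J_0(x)=e^{-x^2/4+O(x^4)}.$$
By (9), $\bigl\|\sum X_k^2-\frac12\|a\|_2^2\bigr\|_2\le\mu T$. Hence
$$\Bigl\|e^{if}-F\prod_kJ_0(|a_k|)\Bigr\|_1\le C\mu.$$
Combine this with (14), choosing first $M$ large and then $\mu$ small. ∎

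### 4.2. Large coefficients

We use Edmonds's theorem [4]: a matroid on a finite set $H$, with rank function $\operatorname{rk}$, has $\gamma$ disjoint bases if and only if
$$|S|\ge\gamma\bigl(\operatorname{rk}H-\operatorname{rk}(H\setminus S)\bigr)\quad\text{for all }S\subseteq H.$$

**Lemma 4.2.1.** *Let $a$ be supported by a finite set $H$, and let $V\subseteq\mathbb Q^H$ be a subspace. Suppose that for every $S\subseteq H$, the space $V_S$ of vectors in $V$ supported by $S$ has dimension at most $|S|/\gamma$. Then*
$$\sum_{0\ne\zeta\in V\cap\mathbb Z^H}\ \prod_{k\in H}\bigl|J_{\zeta_k}(|a_k|)\bigr|\le W(a)^{1-2/\gamma}.$$

*Proof.* Consider the matroid of the coordinate functionals on $V$. In it,
$$\operatorname{rk}H-\operatorname{rk}(H\setminus S)=\dim V_S.$$
So $H$ has a partition $H_1,\dots,H_\gamma$ in which every part contains a basis. A vector of $V$ is then determined by its restriction to any one part.

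Put $w_j(\zeta)=\prod_{k\in H_j}|J_{\zeta_k}(|a_k|)|$. It follows that
$$\sum_{\zeta\in V\cap\mathbb Z^H}w_j(\zeta)^2\le\prod_{k\in H_j}\sum_\ell J_\ell(|a_k|)^2=1.$$
By Hölder's inequality, $w=w_1\cdots w_\gamma$ satisfies $\sum_\zeta w(\zeta)^{2/\gamma}\le1$.

Every nonzero $\zeta\in V$ has at least $\gamma$ nonzero entries. So each term of our sum satisfies $w(\zeta)\le W(a)^{1-2/\gamma}w(\zeta)^{2/\gamma}$. ∎

### 4.3. Main result

**Theorem 4.3.1.** *Let $\gamma\ge20$ be an integer, and let the independent integers $n_k$ satisfy (7). Almost surely, for all $T\ge1$ and $\eta>0$ there is a $k_0$ such that*
$$\Bigl|\int\exp\Bigl(i\operatorname{Re}\sum_ka_ke_{n_k}\Bigr)-\prod_kJ_0(|a_k|)\Bigr|\le W(a)^{1-2/\gamma}+\eta\le b^{\gamma-2}+\eta$$
*for every $a$ supported by $[k_0,\infty)$ with $\|a\|_2\le T$.*

*Proof.* Assume $\eta\le1$. It suffices to obtain an error $O(\eta)$ with an absolute constant. Put $\mu_0=1$ and define recursively
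$$K_j=\lceil T^2/\mu_j^2\rceil,\qquad L_j=\lceil(TK_j/\eta)^2\rceil,\qquad\mu_{j+1}=\min\bigl(\mu_j/2,\ \mu(T,\eta(2L_j+1)^{-K_j})\bigr).$$
These numbers do not depend on $a$. Given $a$, there is a $j\le T^2/\eta^2$ such that
$$\sum_{\mu_{j+1}<|a_k|\le\mu_j}|a_k|^2\le\eta^2.$$
Let $H=\{k:|a_k|>\mu_j\}$, so that $|H|\le K_j$. Put $\Pi=\prod_{k\notin H}J_0(|a_k|)$.

Delete the coefficients with $\mu_{j+1}<|a_k|\le\mu_j$. Round those with $|a_k|\le\mu_{j+1}$ into $\mathcal G_k$, moving their real and imaginary parts towards $0$. If $k_0$ is large, the rounding errors add up to at most $\eta$. These two operations change $\int e^{if}$ and $\Pi$ by $O(\eta)$.

Next expand $e^{iX_k}$ by (1) for each $k\in H$, and keep only the terms with $|\ell|\le L_j$. By (2), this replaces $e^{if_H}$, with a uniform error at most $2\eta$, by
$$\sum_{\substack{\zeta\in\mathbb Z^H\\ \|\zeta\|_\infty\le L_j}}c_\zeta\,e_{\sum\zeta_kn_k},\qquad|c_\zeta|=\prod_{k\in H}\bigl|J_{\zeta_k}(|a_k|)\bigr|\le1.$$
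This polynomial is bounded by $3$ and has at most $(2L_j+1)^{K_j}$ terms. Apply Proposition 4.1.1 to the small coefficients, once for each term. We get
$$\int e^{if}=\Pi\sum_{\zeta\in\mathcal R}c_\zeta+O(\eta),$$
where $\mathcal R$ is the set of relations supported by $H$ with entries bounded by $L_j$. The term $\zeta=0$ contributes $\prod_kJ_0(|a_k|)$.

Let $V$ be the rational span of $\mathcal R$. All its integer vectors are relations. Once $H$ is enumerated, $V$ belongs to a finite list of spaces that depends only on $T$ and $\eta$. So all the spaces $V_S$ have integer bases with entries bounded by some $L(T,\eta)$. By Lemma 3.1.1, the hypothesis of Lemma 4.2.1 holds for a $k_0$ independent of $a$. The terms $\zeta\ne0$ therefore contribute at most
$$|\Pi|\,W(a|_H)^{1-2/\gamma}\le\bigl(|\Pi|\,W(a|_H)\bigr)^{1-2/\gamma}\le W(a)^{1-2/\gamma}.\qquad∎$$

## 5. Growth conditions. Proof of Theorem 1.1

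### 5.1. Positive result

Let $(z_k)$ be independent variables, uniformly distributed on $\mathbb T$.

**Theorem 5.1.1.** *Let $p\ge1$ be not even, and let $\gamma\ge\max(20,p+3)$ be an integer. Let the independent integers $n_k$ satisfy (7). Almost surely there is a $k_0$ such that, for all $a$ supported by $[k_0,\infty)$,*
$$\Bigl|\,\Bigl\|\sum a_ke_{n_k}\Bigr\|_p^p-\Bigl\|\sum a_kz_k\Bigr\|_p^p\,\Bigr|\le C_p\,\beta_p(\gamma)\,\Bigl\|\sum a_kz_k\Bigr\|_p^p.$$

*Proof.* Let $\|a\|_2=1$, $g=\sum a_ke_{n_k}$ and $Z=\sum a_kz_k$. We have $2r+2<\gamma$. By Lemma 3.1.1 with $K=L=2r+2$, the even moments of $|g|$ and $|Z|$ agree up to order $2r+2$ when $k_0$ is large. So (4) gives
$$\kappa_p\bigl(\|g\|_p^p-\|Z\|_p^p\bigr)=\int_0^\infty D(t)\frac{dt}{t^{p+1}},\qquad D(t)=\int J_0(t|g|)-\prod_kJ_0(t|a_k|).$$
The equality of moments also gives $|D(t)|\le C_pt^{2r+2}$, and trivially $|D(t)|\le2$. By (5) and Theorem 4.3.1,
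$$|D(t)|\le W(ta)^{1-2/\gamma}+\min(\eta,C_pt^{2r+2})\qquad(t\le T).$$

Choose $T$ large and $\eta$ small, in terms of $p$ and $\gamma$ only, so that
$$\int_0^\infty\min(\eta,C_pt^{2r+2})\frac{dt}{t^{p+1}}+\int_T^\infty\frac{2\,dt}{t^{p+1}}\le\beta_p(\gamma).$$
Computational lemma 2.2.2 now yields $\bigl|\|g\|_p^p-\|Z\|_p^p\bigr|\le C_p\beta_p(\gamma)$. To conclude, note that
$$\|Z\|_p\ge\|Z\|_1\ge\|Z\|_2^3/\|Z\|_4^2\ge2^{-1/2}.\qquad∎$$

The norm $\|Z\|_p$ does not depend on the arguments of the $a_k$. For $\gamma\ge\gamma_0(p)$, this proves the upper bound in Theorem 1.1(ii) for complex signs, and hence for real signs.

### 5.2. Density forces relations

By Computational lemma 2.2.1, it remains to find balanced relations of suitable length in every tail of $E$.

*Proof of Theorem 1.1(i).* Let $h=\gamma+1>p$. The first $M$ elements of a given tail have $\binom Mh$ subsets of size $h$, whose sums take only $O(M^\gamma)$ values. For large $M$, two of these sums coincide. Cancelling common terms leaves a balanced relation of length at most $2h$.

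Repeating this further out, we obtain infinitely many such relations with disjoint supports. Either one of them has length greater than $p$, or a sum of several has length in $(p,2p]$. In both cases the tail carries a balanced relation of length $m\in(p,2h]$. As $\beta_p$ is decreasing, $\beta_p(m)\ge\beta_p(2\gamma+2)\ge c_p\beta_p(2\gamma)$. ∎

*Proof of the lower bound in Theorem 1.1(ii).* Let $m$ be the even one of $\gamma$ and $\gamma+1$. In this proof, constants may depend on $\gamma$.

For large $M$, choose disjoint sets $I_1,\dots,I_m$ of indices in $[M,(3/2)^{1/\gamma}M]$, each of size at least $cM$. Let $Y$ count the tuples in $I_1\times\dots\times I_m$ with $\sum_j(-1)^jn_{k_j}=0$.

Let $U$ be the set of integers in $[\frac32M^\gamma,2M^\gamma)$. Each of the $n_k$ concerned takes each value in $U$ with probability at least $\frac23M^{-\gamma}$. By the Cauchy–Schwarz inequality, our equation has at least $|U|^{m-1}/m$ solutions in $U^m$. Hence $\mathbb EY\ge cM^{m-\gamma}\ge c$.

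Of two different tuples, each contains an index absent from the other. So both satisfy the equation with probability at most $M^{-2\gamma}$. Thus
$$\mathbb EY^2\le\mathbb EY+M^{2m-2\gamma}\le C(\mathbb EY)^2,$$
and $\mathbb P[Y>0]\ge1/C$.

For $M=2^l$ these events are independent, so almost surely infinitely many of them occur. By (9), the $n_k$ are eventually distinct. Every tail therefore carries a balanced relation of length $m$ on distinct integers. ∎

## 6. Summary of results. Remarks and questions

### 6.1. The cost of a constant close to 1

If $p$ is even, the constant $1$ is reached with a finite growth exponent [8]. For all other $p\ge1$, the constant $1+\varepsilon$ costs an exponent of order $\log(1/\varepsilon)$, and the leading terms in Corollary 1.2 do not depend on $p$.

**Remark 6.1.1.** Theorem 5.1.1 uses only (7). Given any sequence of distinct integers, we may draw $n_k$ uniformly among its terms of rank in $[k^\gamma,2k^\gamma)$. So every such sequence has an ($\varepsilon$-ubs) subsequence with ranks $O(k^\gamma)$, where $\gamma=(1+o(1))\log(1/\varepsilon)/\log(1/b)$. This applies to the primes and to the squares.

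**Remark 6.1.2.** The Cantor group behaves differently. Suppose that $m>p$ distinct Walsh functions have product $1$, with $m$ even. Repeat the proof of Computational lemma 2.2.1 on $\{-1,1\}^m$, with $\cos$ and $\sin$ in place of $J_0$ and $J_1$. As $\max|\sin|=1$, the real unconditionality constant is at least $1+c_pm^{-(p+1)/2}$. The counting argument of Section 5.2 then shows that Walsh functions with Paley indices $O(k^\gamma)$ have defect at least $c_p\gamma^{-(p+1)/2}$. The exponential rate on $\mathbb T$ comes from the inequality $b<1$.

### 6.2. Questions

We have found the exact order of the defect for random sequences. For the best possible sequences, we have not closed the factor $2$ in Corollary 1.2.

**Harmonic analysis.** Does $\Gamma_p(\varepsilon)/\log(1/\varepsilon)$ converge, and to which point of $[0.92\ldots,\,1.84\ldots]$?

**Combinatorics.** Counting forces relations on about $2\gamma$ terms in a sequence of growth $k^\gamma$, while a random sequence already has relations on about $\gamma$ terms. For large $\gamma$, can some sequence of this growth eventually avoid each relation on at most $(1+c)\gamma$ terms, with $c>0$ fixed? This is akin to the problems of [10]. For even $p$, the optimal growth of a $1$-unconditional sequence is the problem of dense infinite $B_h$ sequences (see [11] for $p=4$), on which we make no progress.

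## Bibliography

[1] C. Aistleitner, I. Berkes and R. Tichy, *On permutations of lacunary series*, arXiv:1311.4930.

[2] J. Bourgain, *Bounded orthogonal systems and the Λ(p)-set problem*, Acta Math. 162 (1989), 227–245.

[3] W. Burstein, A. Iosevich and B. Krause, *Bourgain's Λ(p) selection theorem: a greedy proof with polynomial failure bounds*, arXiv:2609.12566.

[4] J. Edmonds, *Lehman's switching game and a theorem of Tutte and Nash-Williams*, J. Res. Nat. Bur. Standards 69B (1965), 73–77.

[5] B. Efron and C. Stein, *The jackknife estimate of variance*, Ann. Statist. 9 (1981), 586–596. For nonsymmetric functions, see J. M. Steele, Ann. Statist. 14 (1986), 753–758.

[6] H. König and S. Kwapień, *Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors*, Positivity 5 (2001), 115–152.

[7] L. J. Landau, *Bessel functions: monotonicity and bounds*, J. London Math. Soc. (2) 61 (2000), 197–215.

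[8] S. Neuwirth, *Metric unconditionality and Fourier analysis*, Studia Math. 131 (1998), 19–62; arXiv:math/9707211.

[9] W. Rudin, *Trigonometric series with gaps*, J. Math. Mech. 9 (1960), 203–228.

[10] I. Z. Ruzsa, *Solving a linear equation in a set of integers I*, Acta Arith. 65 (1993), 259–282.

[11] I. Z. Ruzsa, *An infinite Sidon sequence*, J. Number Theory 68 (1998), 63–71.

[12] R. Salem and A. Zygmund, *On lacunary trigonometric series*, Proc. Nat. Acad. Sci. U.S.A. 33 (1947), 333–338.

[13] M. Talagrand, *Sections of smooth convex bodies via majorizing measures*, Acta Math. 175 (1995), 273–300.
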